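\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\bj}{\mathbf j}
\newcommand{\bv}{\mathbf v}
\newcommand{\bo}{\bar\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Dirac points for honeycomb lattices of impenetrable obstacles\\ of any size and in all frequency bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

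\begin{abstract}
We study the Bloch spectrum of the Laplacian outside a honeycomb lattice of impenetrable obstacles, with the Dirichlet or the Neumann condition. For every convex obstacle with the symmetries of the regular hexagon, we prove that the first two band surfaces form a Dirac point at the vertices of the Brillouin zone. The obstacles may be arbitrarily close to touching, and no size is excluded. The proof rests on a positivity property of the Bloch modes. It also removes the exceptional positive coupling constants from the theorem of Fefferman and Weinstein for the standard honeycomb potentials. For small circular obstacles we find all Dirac points at the vertices near every singular frequency of the Green's function. We deduce that, for all but countably many radii, every multiple eigenvalue at a vertex is a Dirac point.
\end{abstract}

\section{Introduction}

Many designs of topological photonic and phononic media begin with a periodic structure in which two band surfaces touch conically. Breaking a symmetry then opens a gap, and waves with frequencies in the gap can be guided along interfaces \cite{HR,LWZ,LLQZ}. The points of conical contact are called Dirac points. Symmetry explains why double eigenvalues occur \cite{BC}. To obtain a Dirac point one must also show that no third band passes through the eigenvalue and that the slope of the cone is not zero.

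These two conditions are usually verified in an asymptotic regime. This has been done for weak and strong potentials \cite{FW,FLW}, for bubbles and high-contrast media \cite{AFHLY,CW}, and for small penetrable inclusions \cite{HLL,BW}. Analytic continuation in a parameter then gives a Dirac point outside an undetermined exceptional set, with no control of the band index \cite{FW,DL,HLL}. For impenetrable obstacles, Li, Lin and Zhang \cite{LLZ} treated sufficiently small disks. They obtained Dirac points near the first three singular frequencies for the Dirichlet problem and near the first one for the Neumann problem, and they indicated that their method extends to higher bands. Li, Lin, Qiu and Zhang \cite{LLQZ} obtained the lowest Dirac point for small Dirichlet obstacles with threefold symmetry and one reflection symmetry. They stated without proof that Dirac points also exist for larger obstacles and higher bands.

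We identify $\R^2$ with $\C$, write $x\cdot y$ for the Euclidean product, and take the lattice constant to be $1$. Let
\[
\tau=e^{2\pi i/3},\qquad \Lambda=\Z[\tau],\qquad K=-\frac{4\pi}{3},\qquad \Lambda^*=\sqrt{-3}\,K\,\Z[\tau].
\]
Then $\Lambda^*$ is the reciprocal lattice and $K$ is a vertex of the Brillouin zone. Let $W$ be the open regular hexagon of points closer to $0$ than to any other lattice point. An obstacle $D\subset W$ is \emph{admissible} if it is compact and convex, has nonempty interior, and is invariant under the twelve symmetries of $W$. In particular, the disk $D_\eps=\{|x|\le\eps\}$ is admissible for every $0<\eps<1/2$. Put $\Omega=\C\setminus(D+\Lambda)$ and $W_D=W\setminus D$. The eigenvalue problem is
\begin{equation}\label{eq:evp}
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad u(x+e)=e^{i\kappa\cdot e}u(x)\quad(e\in\Lambda),
\end{equation}
with $u=0$ or $\partial_\nu u=0$ on $\partial\Omega$, in the sense of quadratic forms. Here $\nu$ is the outer normal of the obstacle. We write $\lambda=\omega^2$ and denote the eigenvalues by $\lambda_1(\kappa)\le\lambda_2(\kappa)\le\cdots$. The pair $(K,\lambda_*)$ is a \emph{Dirac point} if $\lambda_*=\lambda_n(K)=\lambda_{n+1}(K)$ has multiplicity exactly two and, for some $\gamma>0$,
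\begin{equation}\label{eq:cone}
\lambda_n(K+\xi)=\lambda_*-\gamma|\xi|+O(|\xi|^2),\qquad
\lambda_{n+1}(K+\xi)=\lambda_*+\gamma|\xi|+O(|\xi|^2).
\end{equation}
Rotation and complex conjugation carry it to the other five vertices.

Our main results hold for both boundary conditions.
\begin{itemize}
\item For \emph{every} admissible obstacle, the first two bands form a Dirac point at $K$ (Theorems \ref{thm:D} and \ref{thm:N}).
\item For disks of any radius $\eps\in(0,1/2)$ outside a countable set, \emph{every} multiple eigenvalue at $K$ is a Dirac point. Asymptotically, two thirds of the bands take part in these Dirac points (Theorems \ref{thm:all} and \ref{thm:allN}).
\end{itemize}
On the way we determine all Dirac points at $K$ near an arbitrary singular frequency for small disks (Theorem \ref{thm:small}). The first result also has a version for Schr\"odinger operators, valid at every positive coupling (Theorem \ref{thm:V}). To our knowledge these statements are new. We do not determine the countable set in the second result, and the first needs more symmetry than the small-obstacle theorem of \cite{LLQZ}.

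Several ingredients are classical. The decomposition by rotations and the first-order criterion for a cone come from \cite{FW}; see also \cite{BC}. We use a vector-valued form of the Perron--Frobenius argument, and a signed form of polarization \cite{BS} suggested by the sum and difference variables of correlation inequalities \cite{Gi}. For the higher bands we use Rayleigh's multipole method and decompose the Green's function as in \cite{LLZ}. We treat a logarithm of $\eps$ as an independent variable, as in \cite{DLM}, and we use an arithmetic argument of the kind found in \cite{BM}.

Section 2 reduces the problem at $K$ to a triangle. Section 3 shows that the lowest Dirichlet eigenvalue is exactly double, and Section 4 shows that it is conical. Section 5 treats the higher bands. The arguments that are specific to the Neumann problem are in Section 6.

\section{A boundary value problem on a triangle for the modes at $K$}

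In Sections 2--4 we allow the operator $-\Delta+V$, where $V$ is smooth, real, $\Lambda$-periodic and invariant under the symmetries of $W$. We also allow $D=\emptyset$. For \eqref{eq:evp} one takes $V=0$. Either boundary condition may be imposed unless one is specified.

\subsection{Decomposition by rotations}

The space of $K$-quasi-periodic functions in $L^2_{\rm loc}(\Omega)$, with the norm of $L^2(W_D)$, is the orthogonal sum of the invariant subspaces
\[
\cH_j=\{u:\ u(\tau x)=\tau^ju(x)\},\qquad j=0,\pm1.
\]
The map $u(x)\mapsto u(\bar x)$ interchanges $\cH_1$ and $\cH_{-1}$, so these two spaces have the same spectrum. The antiunitary involution $\Theta u(x)=\overline{u(-\bar x)}$ preserves each $\cH_j$ and commutes with the operator. Hence every eigenspace in $\cH_j$ is the complexification of its $\Theta$-invariant part.

\subsection{Reduction to a triangle}

Let $T$ be the open equilateral triangle with vertices $O=0$, $A=e^{i\pi/6}/\sqrt3$ and $B=\bar A$. Its side $AB$ is the edge of $W$ on the line $x_1=1/2$. The set $T_D=T\setminus D$ is connected, and each side of $T$ contains a segment lying in $\Omega$.

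For $P\in\{O,A,B\}$, let $\cV_P$ be the real vector space of $u\in H^1(T_D;\C)$ such that
\[
u\in e^{i\pi/3}\R\ \text{ on the side opposite to }P,\qquad u\in\R\ \text{ on the other two sides}.
\]
In the Dirichlet case we also require $u=0$ on $\partial D\cap T$. We equip $\cV_P$ with the form $\int_{T_D}(|\nabla u|^2+V|u|^2)$ and denote its lowest eigenvalue by $E_P$.

\begin{lemma}\label{lem:tri}
The spectra on $\cV_O,\cV_A,\cV_B$ coincide, with multiplicities, with those on $\cH_0,\cH_{-1},\cH_1$ respectively. In particular $E_A=E_B$. Each eigenfunction in $\cV_P$ extends to an eigenfunction in the corresponding $\cH_j$. If $s$ is the reflection in a side on which the values lie in $e^{i\theta}\R$, then the extension satisfies $u\circ s=e^{2i\theta}\bar u$. Thus $\partial_nu\in ie^{i\theta}\R$ on the part of that side in $\Omega$.
\end{lemma}

\begin{proof}
The reflections in $OA$, $OB$ and $AB$ send $x$ to $-\bar\tau\bar x$, $-\tau\bar x$ and $1-\bar x$. Since $e^{iK}=\tau$, a function $u$ is a $\Theta$-invariant element of $\cH_j$ if and only if
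\begin{equation}\label{eq:refl}
u\circ s_{OA}=\tau^{-j}\bar u,\qquad u\circ s_{OB}=\tau^{j}\bar u,\qquad u\circ s_{AB}=\tau\bar u .
\end{equation}
The traces of such a function on the three sides lie in $e^{-ij\pi/3}\R$, $e^{ij\pi/3}\R$ and $e^{i\pi/3}\R$.

Conversely, the three reflections generate a group with fundamental domain $T$ and defining relations $s^2=(ss')^3=1$. The three maps of $\C$ on the right of \eqref{eq:refl} satisfy these relations. So any $H^1$ function on $T_D$ with such traces has a unique extension satisfying \eqref{eq:refl}, and the extension is locally in $H^1$.

Restriction to $T_D$ divides both the form and the squared norm by $6$. For $j=0$ the three lines are those defining $\cV_O$. For $j=-1$ and $j=1$, multiplication by $e^{-i\pi/3}$ turns them into those defining $\cV_A$ and $\cV_B$.
\end{proof}

\section{The lowest Dirichlet eigenvalue at $K$ for obstacles of any size}

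By Lemma \ref{lem:tri}, the lowest eigenvalue at $K$ is exactly double if $E_A$ is simple and $E_A<E_O$. We prove these two facts in turn.

\subsection{Positivity of the ground states}

Let $\cC=\{\zeta\ne0:\ 0<\arg\zeta<\pi/3\}$.

\begin{lemma}\label{lem:pos}
For either boundary condition, $E_P$ is a simple eigenvalue on $\cV_P$. It has an eigenfunction $u_P$, normalized in $L^2(T_D)$, with the following properties.
\begin{itemize}
\item[(i)] $u_P(x)\in\cC$ for all $x\in T_D$.
\item[(ii)] For $P=A,B$, on the open side $AB$ we have $u_P>0$ and $\partial_1u_P=-i\alpha_P$ with $\alpha_P>0$.
\item[(iii)] $u_A(A)>0$ and $u_O(A)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be the $\pi$-periodic function equal to $\theta$ on $[0,\pi/3]$ and to $(\pi-\theta)/2$ on $[\pi/3,\pi]$. The map $\Phi(re^{i\theta})=re^{i\chi(\theta)}$ is $1$-Lipschitz and preserves the modulus. It sends $\C$ into $\overline\cC$ and maps each of the lines $\R$ and $e^{i\pi/3}\R$ into itself. Hence, if $u\ne0$ is an eigenfunction for $E_P$, then $w=\Phi(u)$ lies in $\cV_P$ and minimizes the Rayleigh quotient. So $w$ is also an eigenfunction.

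The functions $\Im w$ and $\Im(e^{i\pi/3}\bar w)$ are nonnegative solutions of the equation in $T_D$. By the strong maximum principle, each is positive or identically zero. Suppose that $\Im w\equiv0$. Then $w$ is a positive solution. By Lemma \ref{lem:tri}, both $w$ and $\partial_nw$ vanish on the side opposite to $P$, which contradicts Hopf's lemma. The same argument on another side excludes $\Im(e^{i\pi/3}\bar w)\equiv0$. Therefore $w$ takes its values in $\cC$.

It follows that $u(x_0)\notin\R$ at any fixed $x_0\in T_D$. The real linear functional $u\mapsto\Im u(x_0)$ is thus injective on the eigenspace. This proves simplicity, and (i) holds for the normalization $u_P$ of $w$.

For $P=A,B$, both $\Re u_P$ and $\Im u_P$ are positive in $T_D$, while $\Im u_P=0$ and $\partial_1\Re u_P=0$ on $AB$. Hopf's lemma gives (ii). The function $\Re u_A$ is even across both sides through $A$. It is therefore a nonzero nonnegative solution in a full neighborhood of $A$, and so it is positive at $A$. Finally, $u_O(A)\in\R\cap e^{i\pi/3}\R=\{0\}$.
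\end{proof}

\subsection{Comparison of the ground states by polarization}

Let $\rho$ be the reflection of $T$ that fixes $B$ and interchanges $O$ and $A$. Its axis cuts $T$ into two halves, and we call $T^-$ the half adjacent to $O$. An admissible obstacle satisfies
\begin{equation}\label{eq:polD}
x\in T^-,\quad \rho x\in D\quad\Longrightarrow\quad x\in D.
\end{equation}
Indeed, the line through $O$ perpendicular to $OA$ is an axis of symmetry of $D$, and $x$ lies on the segment joining $\rho x$ to its mirror image in that line. For the potential we assume
\begin{equation}\label{eq:polV}
V(x)\ge V(\rho x)\qquad\text{for }x\in T^-.
\end{equation}

\begin{proposition}\label{prop:order}
Impose the Dirichlet condition and assume \eqref{eq:polV}. If $D=\emptyset$, assume also that \eqref{eq:polV} is strict somewhere. Then $E_A<E_O$.
\end{proposition}

\begin{proof}
For a real function $h\in H^1(T)$, put $h_\pm=(h\circ\rho\pm h)/2$ on $T^-$. Define $h^\sharp$ on $T$ by
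\[
h^\sharp=|h_+|-|h_-|,\qquad h^\sharp\circ\rho=|h_+|+|h_-|\qquad\text{on }T^-.
\]
Since $h_-=0$ on the axis, $h^\sharp\in H^1(T)$. Also $(h^\sharp)_\pm=|h_\pm|$, so $h^\sharp$ and its gradient have the same $L^2$ norms as $h$ and its gradient. For $x\in T^-$, the numbers $|h^\sharp(x)|$ and $|h^\sharp(\rho x)|$ are the smaller and the larger of $|h(x)|$ and $|h(\rho x)|$. By \eqref{eq:polD}, $h^\sharp$ vanishes on $D\cap T$ whenever $h$ does. Moreover,
\begin{equation}\label{eq:gain}
\int_TV\big(h^2-(h^\sharp)^2\big)=\int_{T^-}(V-V\circ\rho)\max\{h^2-h^2\circ\rho,\,0\}\ge0 .
\end{equation}

Extend $u_O$ by zero to $D$, and write $u_O=e^{i\pi/6}(f+ig)$ with $f,g$ real. With $t=\tan(\pi/6)$, the conditions defining $\cV_O$ read
\[
g=-tf\ \text{ on }OA\cup OB,\qquad g=tf\ \text{ on }AB.
\]
On $OB$, which $\rho$ maps to $AB$, they give $g_+=tf_-$ and $g_-=tf_+$. Hence $g^\sharp=-tf^\sharp$ on $OB$ and $g^\sharp=tf^\sharp$ on $AB$. On the half of $OA$ bounding $T^-$ they give $g_\pm=-tf_\pm$. Hence $g^\sharp=tf^\sharp$ on all of $OA$. Consequently
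\[
u^\sharp=e^{i\pi/6}(f^\sharp-ig^\sharp)
\]
is real on $OA\cup AB$ and has values in $e^{i\pi/3}\R$ on $OB$. That is, $u^\sharp\in\cV_A$. Its Rayleigh quotient is at most $E_O$, so $E_A\le E_O$.

Suppose that $E_A=E_O$. Then $u^\sharp=\pm u_A$, and equality holds in \eqref{eq:gain} for $h=f$. Since $f\ge0$, we have $f^\sharp=f$ on a nonempty open subset of $T_D$. If $D\ne\emptyset$, this holds near $A$, where $f\circ\rho=0$. If $D=\emptyset$, it holds on the part of $T^-$ where $V>V\circ\rho$. Both $f$ and $f^\sharp$ solve the same equation in $T_D$, so $f^\sharp\equiv f$ by unique continuation. But Lemma \ref{lem:pos}(iii) gives $f(A)=0$ and $f^\sharp(A)\ne0$, a contradiction.
\end{proof}

\section{The cone at the lowest eigenvalue}

We express the slope of the cone as a flux through $AB$, and then read off its sign from Lemma \ref{lem:pos}. For Bloch modes $u,w$ at $K$, let
\[
\bj(u,w)=i\,(u\nabla\bar w-\bar w\nabla u).
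\]
This is a periodic vector field, and we write $\bj_1$ for its first component.

\begin{lemma}\label{lem:flux}
Let $u\in\cH_1$ and $w\in\cH_{-1}$ be eigenfunctions with the same eigenvalue $\lambda_*$. Then
\begin{equation}\label{eq:flux}
\int_{W_D}\bj_1(u,w)\,dx=\frac32\,F,\qquad\text{where}\quad F=\int_{AB}\bj_1(u,w)\,ds .
\end{equation}
If $\lambda_*$ is simple on $\cH_1$ and is not an eigenvalue on $\cH_0$, then \eqref{eq:cone} holds with $\gamma=3|F|/(2\|u\|\|w\|)$.
\end{lemma}

\begin{proof}
Let $\mathsf R$ be the matrix of the rotation by $2\pi/3$. For $u\in\cH_k$ and $w\in\cH_l$,
\begin{equation}\label{eq:rotj}
\bj(\mathsf Rx)=\tau^{k-l}\,\mathsf R\,\bj(x).
\end{equation}
Test the equation for $u$ against $x_1\bar w$ and the equation for $\bar w$ against $x_1u$, and subtract. For either boundary condition this gives $\int_{W_D}\bj_1=\int_{\partial W}x_1\,\bj\cdot n$. For $a=0,1,2$, the edge $\tau^aAB$ is the translate of its opposite edge by $\tau^a$. By \eqref{eq:rotj}, the outward flux through it is $\tau^{2a}F$. Therefore
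\[
\int_{W_D}\bj_1=\sum_{a=0}^2\Re(\tau^a)\,\tau^{2a}F=\frac32F.
\]

After conjugation by $e^{i\xi\cdot x}$, the form at $K+\xi$ is the form at $K$ plus
\[
\xi\cdot\bv(u,w)+|\xi|^2\int_{W_D}u\bar w,\qquad\text{where}\quad \bv(u,w)=\int_{W_D}\bj(u,w).
\]
Its domain does not depend on $\xi$. By analytic perturbation theory \cite[Chapter VII]{Ka}, the two eigenvalues near $\lambda_*$ equal $\lambda_*$ plus the eigenvalues of $\xi\cdot\bv$ on the eigenspace, up to $O(|\xi|^2)$. By \eqref{eq:rotj}, $\bv(u,u)=\bv(w,w)=0$, and $\bv(u,w)$ is a multiple of an eigenvector $(1,\pm i)$ of $\mathsf R$. Thus $|\xi\cdot\bv(u,w)|=\frac32|F||\xi|$, and \eqref{eq:cone} follows.
\end{proof}

\begin{proposition}\label{prop:crit}
For either boundary condition, if $E_A<E_O$, then the first two bands form a Dirac point at $(K,E_A)$, with
\begin{equation}\label{eq:slope}
\gamma=\frac14\int_{AB}(\alpha_Au_B+\alpha_Bu_A)\,ds>0 .
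\end{equation}
\end{proposition}

\begin{proof}
Lemmas \ref{lem:tri} and \ref{lem:pos} give $\lambda_1(K)=\lambda_2(K)=E_A<\lambda_3(K)$. Apply Lemma \ref{lem:flux} to the extensions of $u_B$ and $u_A$, whose squared norms are $6$. By Lemma \ref{lem:pos}(ii), $\bj_1=-(\alpha_Au_B+\alpha_Bu_A)<0$ on the open side $AB$.
\end{proof}

Combining Propositions \ref{prop:order} and \ref{prop:crit} proves the next two theorems.

\begin{theorem}\label{thm:D}
For every admissible obstacle, the first two bands of the Dirichlet problem \eqref{eq:evp} form a Dirac point at $K$, with slope \eqref{eq:slope}. In particular, this holds for disks of every radius $0<\eps<1/2$.
\end{theorem}

\begin{theorem}\label{thm:V}
Let $V$ be smooth, real, $\Lambda$-periodic and invariant under the symmetries of $W$. Suppose that \eqref{eq:polV} holds and is strict somewhere. Then, for every $\beta>0$, the first two bands of $-\Delta+\beta V$ on $\R^2$ form a Dirac point at $K$.
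\end{theorem}

\begin{remark}
Theorem \ref{thm:V} covers the two usual examples. The first is the optical lattice $V=\sum_{a=0}^2\cos(\tau^ab\cdot x)$ with $b=4\pi i/\sqrt3$. For $x\in T^-$, let $y$ be the distance to $OA$, and let $d$ be $2\pi/\sqrt3$ times the distance to the axis of $\rho$. Then $0<d<\pi/3$ and $0<2\pi y<\pi-3d$, so
\[
V(x)-V(\rho x)=2\sqrt3\,\sin d\,(\cos d+\cos2\pi y)>0 .
\]
The second is a sum of smooth wells $v(|x-z|)$ over $z\in\{A,B\}+\Lambda$, where $v\not\equiv0$ is nondecreasing and vanishes on $[1/2,\infty)$. Here $V(x)-V(\rho x)=v(|x-A|)-v(|x|)\ge0$ on $T^-$, with strict inequality near $O$. For these potentials, the exceptional set of \cite{FW} can be taken to contain no positive coupling constant.
\end{remark}

\section{Dirac points in all higher bands for circular obstacles}

From now on $V=0$, and in this section $D=D_\eps$. Sections 5.1--5.3 apply to both boundary conditions. In a double sign, the upper sign refers to the Dirichlet problem.

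\subsection{Symmetry classes at a singular frequency}

Fix a singular frequency $\bo$, that is, a number for which
\[
\cP=\{p\in K+\Lambda^*:\ |p|=\bo\}
\]
is not empty. This set is invariant under $p\mapsto\tau p$ and $p\mapsto\bar p$. Let $3N$ be its cardinality, and put $\theta_p=\arg p$. As $\eps\to0$, the ordered eigenvalues at $K$ converge to those of the problem without obstacles \cite{RT}. This follows from the min--max principle, since a point has zero capacity and extension into the hole is bounded in $H^1$ uniformly in $\eps$. Hence, for small $\eps$, exactly $3N$ eigenvalues lie near $\bo^2$.

Split $\cH_0=\cH_{\rm e}\oplus\cH_{\rm o}$ into the even and odd parts under $x\mapsto\bar x$. Each of the three \emph{classes} $\cH_1,\cH_{\rm e},\cH_{\rm o}$ has one angular function $b_\ell(\theta)$ for each of its \emph{orders} $\ell$:
\[
\begin{array}{lll}
\cH_1:& b_\ell=e^{im\theta}\ \text{ with } |m|=\ell,\ m\equiv1 \pmod 3,&\ell=1,2,4,5,\dots;\\
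\cH_{\rm e}:& b_0=1,\quad b_\ell=\sqrt2\cos\ell\theta,&\ell=0,3,6,\dots;\\
\cH_{\rm o}:& b_\ell=\sqrt2\sin\ell\theta,&\ell=3,6,\dots.
\end{array}
\]
We also write $b_\ell(p)=b_\ell(\theta_p)$. Let $N_1,N_{\rm e},N_{\rm o}$ be the dimensions of the spaces of functions on $\cP$ with these symmetries. Then $N_1=N_{\rm e}+N_{\rm o}=N$.

In each class $s$, the first $N_s$ functions $b_\ell$ are linearly independent on $\cP$. For $\cH_1$, they are $e^{i\theta}$ times consecutive powers of $e^{3i\theta}$, which takes $N$ distinct values on $\cP$. For the other two classes, they are $1$ or $\sin3\theta$ times polynomials in $\cos3\theta$ of degrees $0,\dots,N_s-1$. Here $N_{\rm e}$ is the number of values of $\cos3\theta_p$, and $N_{\rm o}$ is the number of those different from $\pm1$. We call the first $N_s$ orders of the class \emph{active}.

We need two elementary lemmas. The first is a variant of the nonvanishing theorem in \cite{BM}.

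\begin{lemma}\label{lem:arith}
For every $k\in\Z$, the sum $S_{3k}=\sum_{p\in\cP}e^{3ik\theta_p}$ is not zero.
\end{lemma}

\begin{proof}
We may assume $k>0$. The points of $\cP$ are $Kw$, where $w\in\Z[\tau]$, $w\equiv1\pmod{\sqrt{-3}}$, and $|w|^2$ is a fixed integer $L$ prime to $3$. Every ideal $\mathfrak a$ prime to $3$ has exactly three generators congruent to $1$, and they have the same cube $\chi(\mathfrak a)$. The function $\chi$ is completely multiplicative. The sum $S_{3k}$ is a nonzero multiple of the sum of $\chi(\mathfrak a)^k$ over the ideals of norm $L$.

The latter sum factors over the prime powers $q^a$ exactly dividing $L$. An inert prime contributes a single nonzero term. A split prime $(q)=\mathfrak q\bar{\mathfrak q}$ contributes a nonzero multiple of $1+\zeta+\dots+\zeta^a$, where $\zeta=(\chi(\mathfrak q)/\chi(\bar{\mathfrak q}))^k$. Since $\zeta$ has nonzero $\mathfrak q$-adic valuation, it is not a root of unity. So this factor is not zero either.
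\end{proof}

\begin{lemma}\label{lem:log}
Let $\Psi(\eps,\delta)\not\equiv0$ be holomorphic near $(0,0)$, and let $n\ge1$. Then $\Psi(\eps,\frac2\pi\eps^{2n}\ln\eps)\ne0$ for all sufficiently small $\eps>0$.
\end{lemma}

\begin{proof}
Give $\eps^a\delta^b$ the weight $a+2nb$, and let $k$ be the least weight in the Taylor series of $\Psi$. After the substitution, the terms of weight $k$ sum to $\eps^k$ times a nonzero polynomial in $\ln\eps$. The remaining terms sum to $O(|\eps\ln\eps|^{k+1})$.
\end{proof}

\subsection{Characteristic equations}

The quasi-periodic Green's function is
\[
G_\omega(x)=\frac1{|W|}\sum_{p\in K+\Lambda^*}\frac{e^{ip\cdot x}}{\omega^2-|p|^2}.
\]
Let $J_\ell$ and $Y_\ell$ be the Bessel functions. The function
\[
\Gamma_\omega(x)=(\omega^2-\bo^2)\big(G_\omega(x)-\tfrac14Y_0(\omega|x|)\big)
\]
solves the Helmholtz equation in $|x|<1$. It is holomorphic in $\omega$ near $\bo$ as a distribution, and hence, by interior regularity, as a smooth function. At $\omega=\bo$ it equals $|W|^{-1}\sum_{p\in\cP}e^{ip\cdot x}$.

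Fix a class, and fix $R<1/4$ so small that $|J_\ell(\omega R)|$ is within a factor $2$ of $|\omega R/2|^\ell/\ell!$ for all $\ell$ and all $\omega$ near $\bo$. For a square-summable sequence $(\psi_\ell)$ put $\psi=\sum\psi_\ell i^\ell b_\ell$, and for $x$ outside the disks $D_R+\Lambda$ put
\begin{equation}\label{eq:U}
U(x)=(\omega^2-\bo^2)\int_0^{2\pi}G_\omega(x-Re^{i\vartheta})\,\psi(\vartheta)\,\frac{d\vartheta}{2\pi}.
\end{equation}
Let $M(\omega)$ be the matrix, in the basis $i^\ell b_\ell$, of the integral operator with kernel $\Gamma_\omega(x-y)$ on the circle of radius $R$, with measure $d\vartheta/2\pi$. It is a bounded operator depending holomorphically on $\omega$. The Jacobi--Anger expansion gives
\begin{equation}\label{eq:gram}
M(\bo)_{\ell\ell'}=\frac{J_\ell(\bo R)J_{\ell'}(\bo R)}{|W|}\,g_{\ell\ell'},\qquad g_{\ell\ell'}=\sum_{p\in\cP}\overline{b_\ell(p)}\,b_{\ell'}(p).
\end{equation}
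By Graf's addition theorem, for $R<r<2R$,
\begin{equation}\label{eq:series}
U(re^{i\theta})=\sum_\ell i^\ell b_\ell(\theta)\Big[\frac{\omega^2-\bo^2}{4}J_\ell(\omega R)\psi_\ell\,Y_\ell(\omega r)+(M\psi)_\ell\frac{J_\ell(\omega r)}{J_\ell(\omega R)}\Big].
\end{equation}
Each term satisfies the boundary condition at $r=\eps$ precisely when
\begin{equation}\label{eq:sys}
\frac{\omega^2-\bo^2}{4}J_\ell(\omega R)^2\,d_\ell\,\psi_\ell+(M\psi)_\ell=0 .
\end{equation}
Here $d_\ell=(Y_\ell/J_\ell)(\omega\eps)$ for the Dirichlet problem and $d_\ell=(Y'_\ell/J'_\ell)(\omega\eps)$ for the Neumann problem.

The power series of the Bessel functions \cite[\S\S10.2, 10.8]{DLMF} show that, for $\ell\ge1$,
\begin{equation}\label{eq:d}
d_\ell=\frac2\pi\ln\eps+\eps^{-2\ell}h_\ell(\omega,\eps),\qquad
h_\ell=\mp\frac{\ell!\,(\ell-1)!}{\pi}\Big(\frac2\omega\Big)^{2\ell}\big(1+O(\eps^2)\big).
\end{equation}
The $h_\ell$ are holomorphic in a common neighborhood of $(\bo,0)$, and the error term is uniform in $\ell$. For $\ell=0$, the difference $d_0-\frac2\pi\ln\eps$ is holomorphic in the Dirichlet case. In the Neumann case it is $\eps^{-2}$ times a holomorphic function with value $-4/(\pi\omega^2)$ at $\eps=0$.

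If \eqref{eq:sys} holds, the term containing $Y_\ell$ in \eqref{eq:series} is $O((\eps^2/(rR))^\ell)$ as $\ell\to\infty$. The series therefore converges for $\eps^2/R<r<2R$. It extends $U$ to a solution of \eqref{eq:evp} in the given class that satisfies the boundary condition.

\begin{proposition}\label{prop:branch}
For each class and each active order $n$ there is, for small $\eps$, an eigenvalue in that class with the following behavior. If $n\ge1$, it is
\begin{equation}\label{eq:branch}
\omega^2=\bo^2+\frac4{|W|}\,\eps^{2n}\mu(\eps,\delta),\qquad \delta=\frac2\pi\eps^{2n}\ln\eps,
\end{equation}
where $\mu$ is holomorphic near $(0,0)$ and $\mu(0,0)=-\Delta_n/h_n(\bo,0)$. Here $\Delta_n>0$ is the squared distance in $\ell^2(\cP)$ from $b_n$ to the span of the preceding $b_\ell$. If $n=0$, then $\omega^2-\bo^2$ is asymptotic to a positive multiple of $1/|\ln\eps|$ in the Dirichlet case, and of $\eps^2$ in the Neumann case.
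\end{proposition}

\begin{proof}
Let $n\ge1$. Substitute \eqref{eq:branch} into \eqref{eq:sys}, and regard $\mu\ne0$, $\eps$ and $\delta$ as independent complex variables. The rows with $\ell>n$ become
\[
\psi_\ell=-\frac{|W|\,\eps^{2\ell-2n}}{\mu\,J_\ell(\omega R)^2\,(h_\ell+\delta\eps^{2\ell-2n})}\,(M\psi)_\ell .
\]
By \eqref{eq:d}, these multipliers are holomorphic and of size $O(\ell\,|\eps/R|^{2\ell-2n})$, which is $O(\eps^2)$ uniformly in $\ell$. A Neumann series expresses $(\psi_\ell)_{\ell>n}$ linearly in terms of $(\psi_\ell)_{\ell\le n}$, through a holomorphic operator of norm $O(\eps^2)$.

Put $z_\ell=J_\ell(\omega R)\psi_\ell$ for $\ell\le n$. By \eqref{eq:gram} and \eqref{eq:d}, the remaining rows take the form
\begin{equation}\label{eq:finite}
\big[\,g+\mu\delta I+\mu h\,ee^T+O(\eps)\,\big]z=0 ,
\end{equation}
where the matrix is holomorphic in $(\mu,\eps,\delta)$. Here $g=(g_{\ell\ell'})_{\ell,\ell'\le n}$ is positive definite, $h=h_n(\bo,0)$, and $e$ is the coordinate vector of order $n$. The row $\ell=0$ occurs only when $n\ge3$, and then it has this form for both boundary conditions.

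At $\eps=\delta=0$ the determinant is $(1+\mu h/\Delta_n)\det g$, because $e^Tg^{-1}e=1/\Delta_n$. It has a simple zero in $\mu$. The implicit function theorem gives $\mu(\eps,\delta)$, and a column of the adjugate matrix gives a holomorphic null vector $z(\eps,\delta)\ne0$. Near $\partial W$, the function \eqref{eq:U} and its gradient are then holomorphic in $(\eps,\delta)$. At $\eps=0$,
\begin{equation}\label{eq:U0}
U=\frac1{|W|}\sum_{p\in\cP}f(p)e^{ip\cdot x},\qquad f=\sum_{\ell\le n}z_\ell b_\ell .
\end{equation}
This function is not zero, since $n$ is active. Hence, for small $\eps>0$ and $\delta$ as in \eqref{eq:branch}, $U$ is an eigenfunction. In particular $\omega^2$ is real.

For $n=0$, put $\omega^2=\bo^2+4\sigma\mu/|W|$, with $\sigma=1/|\ln\eps|$ in the Dirichlet case and $\sigma=\eps^2$ in the Neumann case. Then $\sigma d_0\to-c$ for some $c>0$. The rows $\ell\ge3$ are eliminated as before, with multipliers $O(\eps^6/\sigma)$. There remains the equation $3N-c\mu+o(1)=0$, which is holomorphic in $\mu$ with a locally uniform error. Rouch\'e's theorem gives a root tending to $3N/c$, and $U\ne0$ as before.
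\end{proof}

We record the solution of \eqref{eq:finite} at $\eps=0$. Put $\eta=-\delta\mu(0,\delta)$, which ranges over a neighborhood of $0$ as $\delta$ does. Then
\begin{equation}\label{eq:eta}
z\ \text{is a nonzero multiple of}\ (g-\eta)^{-1}e,\qquad 1+\mu h\,e^T(g-\eta)^{-1}e=0 .
\end{equation}

\subsection{Dirac points near every singular frequency}

The slope at $\eps=\delta=0$ is a quadratic expression in $g^{-1}e$ whose nonvanishing is not apparent for large $N$. We avoid this question by using the dependence on $\delta$.

\begin{theorem}\label{thm:small}
Let $\bo$ be any singular frequency, with $\#\cP=3N$, and impose either boundary condition. For all sufficiently small $\eps$, the spectrum at $K$ near $\bo^2$ consists of $N$ simple eigenvalues, with eigenfunctions in $\cH_0$, and $N$ Dirac points. The Dirac points are located at
\begin{equation}\label{eq:asym}
\omega^2=\bo^2\pm\frac{4\pi\Delta_n}{|W|\,n!\,(n-1)!}\Big(\frac{\bo\eps}{2}\Big)^{2n}\big(1+O(\eps)\big),
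\end{equation}
where $n$ runs over the first $N$ positive integers not divisible by $3$.
\end{theorem}

\begin{proof}
Within a class, the eigenvalues in Proposition \ref{prop:branch} have different rates of convergence to $\bo^2$, so they are distinct. Together with their copies in $\cH_{-1}$, they number $2N_1+N_{\rm e}+N_{\rm o}=3N$. They therefore exhaust the spectrum near $\bo^2$, and each is simple in its class.

An eigenvalue in $\cH_1$ and one in $\cH_0$ also have different rates, with one exception. For the Neumann problem the orders $0$ and $1$ both have rate $\eps^2$, but the two shifts have opposite signs.

Next consider $\cH_{\rm e}$ and $\cH_{\rm o}$ at a common active order $n\ge3$. Suppose that $\mu_{\rm e}(0,\delta)\equiv\mu_{\rm o}(0,\delta)$. By \eqref{eq:eta}, the two rational functions
\[
e^T(g-\eta)^{-1}e=-\eta^{-1}-g_{nn}\eta^{-2}+O(\eta^{-3})\qquad(\eta\to\infty)
\]
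then agree near $0$, and hence everywhere. But the two values of $g_{nn}$ differ by $2\sum_p\cos2n\theta_p=2S_{2n}$, which is not zero by Lemma \ref{lem:arith}. So $\mu_{\rm e}-\mu_{\rm o}\not\equiv0$, and Lemma \ref{lem:log} shows that the two eigenvalues differ for small $\eps$.

It remains to show that the flux $F$ of Lemma \ref{lem:flux} is not zero for each eigenvalue in $\cH_1$. Take $u=U$ and $w(x)=\overline{U(-x)}$, which is an eigenfunction in $\cH_{-1}$. Then $F$ is a quadratic expression in $U$ and $\nabla U$ on $\partial W$, without complex conjugation. It is therefore holomorphic in $(\eps,\delta)$. At $\eps=0$, we apply \eqref{eq:flux} with $D=\emptyset$ to \eqref{eq:U0} and use $f(\tau p)=\tau f(p)$. This gives
\begin{equation}\label{eq:F0}
\frac32F(0,\delta)=\frac{2}{|W|}\sum_{p\in\cP}p_1f(p)^2=\frac{\bo}{|W|}\sum_{p\in\cP}e^{i\theta_p}f(p)^2 .
\end{equation}
By \eqref{eq:eta}, this is a nonzero multiple of the rational function
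\[
Q(\eta)=\sum_{p\in\cP}e^{i\theta_p}\Big(\sum_{\ell\le n}\big[(g-\eta)^{-1}e\big]_\ell\,b_\ell(p)\Big)^2 .
\]
Write $b_n=e^{im\theta}$, so that $3$ divides $2m+1$. As $\eta\to\infty$ we have $\eta^2Q(\eta)\to S_{2m+1}$, which is not zero by Lemma \ref{lem:arith}. Thus $Q\not\equiv0$, and so $F\not\equiv0$. Lemmas \ref{lem:log} and \ref{lem:flux} now show that the eigenvalue is a Dirac point for small $\eps$. Formula \eqref{eq:asym} follows from \eqref{eq:branch} and \eqref{eq:d}.
\end{proof}

\begin{remark}
The terms containing $Y_\ell$ in \eqref{eq:series} tend to zero uniformly on $\eps\le r\le2R$, so $\|U\|$ converges to the norm of \eqref{eq:U0}. By \eqref{eq:F0}, the slope $\gamma/(2\omega)$ in the frequency variable tends to
\[
\Big|\sum_{p}e^{i\theta_p}f(p)^2\Big|\Big/\Big(2\sum_p|f(p)|^2\Big)\le\frac12,
\]
where $f$ is the component of $b_n$ orthogonal to the preceding $b_\ell$. The limit is $1/2$ for $\bo=|K|$ and $\bo=2|K|$, and it is $5/(7\sqrt7)$ for both Dirac points at $\bo=\sqrt7|K|$. The slopes printed for $2|K|$ and $\sqrt7|K|$ in Section 5 of the arXiv version of \cite{LLZ} are twice these values. For $n=1$, formula \eqref{eq:asym} agrees with the frequencies found there.
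\end{remark}

\subsection{Continuation to large radii}

Near any $\eps_0\in(0,1/2)$, map the exterior of $D_{\eps_0}$ to that of $D_\eps$ by a radial diffeomorphism that is affine in $\eps$ and equals the identity near $\partial W$. Pulling back, and multiplying by the square root of the Jacobian, gives a self-adjoint analytic family of forms with fixed domain and compact resolvent. The family preserves the three classes. By the Rellich--Kato theorem \cite[Chapter VII, \S\S3.5, 4.8]{Ka}, all its eigenvalues and eigenfunctions can be chosen analytic on a common interval about $\eps_0$.

Joining these intervals, we list the spectrum of each class, with multiplicity, by countably many real-analytic \emph{branches} $\lambda(\eps)$ on $(0,1/2)$. For a normalized analytic eigenfunction $u$, Hadamard's formulas \cite{He} read
\begin{equation}\label{eq:had}
\lambda'=\int_{\partial D_\eps}|\partial_\nu u|^2\,ds\quad\text{(Dirichlet)},\qquad
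\lambda'=\int_{\partial D_\eps}\big(\lambda|u|^2-|\partial_su|^2\big)\,ds\quad\text{(Neumann)}.
\end{equation}

\begin{theorem}\label{thm:all}
For the Dirichlet problem there is a countable set $\mathcal E\subset(0,1/2)$ with the following property. For $\eps\in(0,1/2)\setminus\mathcal E$, every eigenvalue at $K$ is either simple, with eigenfunction in $\cH_0$, or a Dirac point. The proportion of $\lambda_1(K),\dots,\lambda_n(K)$ that belong to Dirac points tends to $2/3$ as $n\to\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:had}, every branch is nondecreasing, and so it is bounded as $\eps\to0$. Below any fixed level and for small $\eps$, the spectrum consists of finitely many of the distinct eigenvalues in Theorem \ref{thm:small}. By continuity, each branch coincides with one of them on an interval $(0,\eps_1)$.

It follows that no two branches, from the same class or from different classes, are identical. Any two therefore meet only on a discrete set. Along a branch in $\cH_1$, the local analytic eigenfunction $u$ is unique up to a nonvanishing factor. By \eqref{eq:flux}, the flux $F$ formed from $u$ and $\overline{u(-x)}$ is locally analytic in $\eps$. It is not zero for small $\eps$, so its zeros are discrete in $(0,1/2)$. Let $\mathcal E$ be the union of these countably many discrete sets. Lemma \ref{lem:flux} gives the first assertion.

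The eigenvalues in each $\cH_j$ lie between the Neumann and Dirichlet eigenvalues of a $120^\circ$ sector of $W_D$. By Weyl's law, the three counting functions are asymptotically equal. This gives the second assertion.
\end{proof}

\section{The Neumann problem for obstacles of any size}

Two steps above used the Dirichlet condition: the inequality $E_A<E_O$, and the boundedness of the branches as $\eps\to0$. We now give a replacement for each.

\subsection{The first two bands}

We compare with the modes of the homogeneous medium,
\[
\varphi_j=\sum_{a=0}^2\tau^{ja}e^{i(\tau^aK)\cdot x}\in\cH_j,\qquad\text{which satisfy}\quad\sum_j|\varphi_j|^2=9 .
\]
In the variables $X=2\pi x_1/3$ and $Z=2\pi x_2/\sqrt3$, the triangle $T$ is $\{|Z|<X<\pi/3\}$, and
\[
\varphi_0=e^{-2iX}+2e^{iX}\cos Z .
\]

\begin{lemma}\label{lem:free}
We have $\varphi_0\in\cC$ on $T$. If $D$ is admissible, then at almost every point of $\partial D\cap T$,
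\[
\Re(\bar\zeta\,\partial_\nu\varphi_0)<0\qquad\text{for all }\zeta\in\overline\cC\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
The first claim follows from
\begin{align*}
\Im\varphi_0&=2\sin X\,(\cos Z-\cos X)>0,\\
\Im(e^{-i\pi/3}\varphi_0)&=-\sin(2X+\pi/3)-2\sin(\pi/3-X)\cos Z<0 .
\end{align*}
For the second it suffices to take $\zeta=1$ and $\zeta=e^{i\pi/3}$. We must then show that $\partial_\nu f_1<0$ and $\partial_\nu f_2<0$, where
\[
f_1=\cos2X+2\cos X\cos Z,\qquad f_2=\cos(2X+\pi/3)+2\cos(\pi/3-X)\cos Z .
\]
On $T$ we have $Z\,\partial_Zf_k\le0$ for $k=1,2$. Also $\partial_Xf_1<0$, and
\[
\partial_Xf_2=-2\sin(\pi/3-X)\big(2\cos(\pi/3-X)-\cos Z\big)<0 .
\]
If $s$ is a reflection preserving $D$, convexity gives $\nu(x)\cdot(x-sx)\ge0$. Using the reflections in $OA$, $OB$ and the real axis, we obtain $|\arg\nu|\le\pi/6$ and $\nu_2x_2\ge0$. Hence $\partial_\nu f_k<0$.
\end{proof}

\begin{theorem}\label{thm:N}
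For every admissible obstacle, the first two bands of the Neumann problem \eqref{eq:evp} form a Dirac point at $K$, with slope \eqref{eq:slope}. Its eigenvalue is smaller than $|K|^2$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:crit}, it suffices to prove that $E_A<|K|^2\le E_O$. Both $u_O$ and $\varphi_0$ satisfy \eqref{eq:refl} with $j=0$. We may therefore apply Green's identity on $W_D$ and reduce its real part to $T$:
\[
(E_O-|K|^2)\int_{T_D}\Re(\bar u_O\varphi_0)\,dx=-\int_{\partial D\cap T}\Re(\bar u_O\,\partial_\nu\varphi_0)\,ds .
\]
By Lemmas \ref{lem:pos} and \ref{lem:free}, the integral on the left is positive and the right side is nonnegative. Thus $E_O\ge|K|^2$.

Next, since $|\varphi_1|^2+|\varphi_{-1}|^2=9-|\varphi_0|^2$,
\[
\sum_{j=\pm1}\int_{W_D}\big(|\nabla\varphi_j|^2-|K|^2|\varphi_j|^2\big)
=-\frac12\sum_{j=\pm1}\int_{\partial D}\partial_\nu|\varphi_j|^2
=6\int_{\partial D\cap T}\Re(\bar\varphi_0\,\partial_\nu\varphi_0).
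\]
This is negative by Lemma \ref{lem:free}. So one of $\varphi_{\pm1}$ has Rayleigh quotient less than $|K|^2$, and $E_A=E_B<|K|^2$.
\end{proof}

\subsection{The higher bands}

Neumann branches need not be monotone. The next lemma prevents them from escaping to infinity as the disk shrinks.

\begin{lemma}\label{lem:bdd}
There is an absolute constant $C$ such that every Neumann branch satisfies $\lambda'(\eps)\ge-C\lambda(\eps)$ for $\eps<e^{-2}/4$.
\end{lemma}

\begin{proof}
Write $u=\sum_m u_m(r)e^{im\theta}$ for $\eps\le r<1/2$. By \eqref{eq:had},
\begin{equation}\label{eq:modes}
\lambda'=-\frac{2\pi}{\eps}\sum_m(m^2-\lambda\eps^2)\,|u_m(\eps)|^2 .
\end{equation}
Fix $m$ with $a:=m^2-\lambda\eps^2>0$. Then $u_m(\eps e^t)=u_m(\eps)y(t)$, where
\[
y''=qy,\qquad q(t)=m^2-\lambda\eps^2e^{2t},\qquad y(0)=1,\quad y'(0)=0 .
\]
The function $H=e^{-t}(y'^2+yy'+\frac12y^2-qy^2)$ satisfies $H'=(2m^2-\frac12)e^{-t}y^2\ge0$. We claim that $H(2)\ge a/(4e^3)$.

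Let $t_0$ be the zero of $q$. On $[0,t_0]$ we have $y\ge1$ and $y'\ge0$. There are three cases.
\begin{itemize}
\item If $t_0\ge1$, then $H(1)\ge\frac12-m^2+(2m^2-\frac12)(1-e^{-1})\ge a/4$.
\item Suppose that $t_0<1$ and $at_0^2\ge e^{-2}$. Since $q$ is concave, $y'(t_0)\ge\int_0^{t_0}q\ge at_0/2$. Hence $H(t_0)\ge e^{-1}y'(t_0)^2\ge a/(4e^3)$.
\item Suppose that $t_0<1$ and $at_0^2<e^{-2}$. On $[t_0,2t_0]$ we have $0\le-q\le-q(2t_0)=e^{2t_0}a\le e^2a$. Sturm comparison gives $y(2t_0)\ge\cos1>1/2$. Since $y'^2+yy'+\frac12y^2\ge0$, we obtain $H(2t_0)\ge a/4$.
\end{itemize}
The claim follows because $H$ is nondecreasing.

For $1/4<r<1/2$ we have $t=\ln(r/\eps)>2$. The claim and the definition of $H$ then give
\[
\frac a\eps\,|u_m(\eps)|^2\le C\Big(|u_m'(r)|^2+\Big(\frac{m^2}{r^2}+\lambda\Big)|u_m(r)|^2\Big)r .
\]
Integrate over these $r$ and sum over $m$. The positive terms of the sum in \eqref{eq:modes}, divided by $\eps$, total at most $C\int_{W_D}(|\nabla u|^2+\lambda|u|^2)=2C\lambda$.
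\end{proof}

\begin{theorem}\label{thm:allN}
The conclusions of Theorem \ref{thm:all} also hold for the Neumann problem.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:bdd}, $e^{C\eps}\lambda(\eps)$ is nondecreasing for small $\eps$. Hence every branch is bounded as $\eps\to0$. The rest of the proof of Theorem \ref{thm:all} applies without change.
\end{proof}

\end{document}
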